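\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\pg}{\paragraph}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title{Rigid diameter graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite subset of $\R^d$ is stress-free if the lengths of its diameters can
be varied independently at first order. A stress-free set of $n\geq d+1$ points
has at most $dn-d(d+1)/2$ diameters. We show that, in every dimension $d\geq 4$,
this bound is attained for all sufficiently large $n$, and that it is within $2$
of the maximum for all $n\geq d+1$. This answers a question of Dam\'asdi, exactly for large
$n$. It follows that, unlike in dimensions $2$ and $3$, there are
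infinitesimally rigid diameter graphs with arbitrarily many vertices.

The construction uses a regular polygon with many sides as a protractor, to fix
a family of angles which determine the configuration at first order.

\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}
Un ensemble de $n\geq d+1$ points de $\R^d$ dont le graphe des diam\`etres n'a
pas d'autocontrainte poss\`ede au plus $dn-d(d+1)/2$ diam\`etres. Nous montrons
que, pour $d\geq 4$, cette borne est atteinte d\`es que $n$ est assez grand, et
qu'elle est toujours exacte \`a $2$ pr\`es. Il existe donc des graphes de
diam\`etres infinit\'esimalement rigides arbitrairement grands.
\end{abstract}

\tableofcontents

\section{Introduction}

\pg{Diameter graphs.}

Let $X=\{x_1,\dots,x_n\}$ be a set of $n$ distinct points in $\R^d$, scaled to
have diameter $1$. A pair of points of $X$ at distance $1$ is a {\it diameter}
of $X$. The {\it diameter graph} of $X$ has vertex set $X$, and its edges are
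all the diameters.

There are at most $n$ diameters when $d=2$ \cite{HP}, and at most $2n-2$ when
$d=3$ \cite{Gru,Hep,Str}. When $d\geq 4$ there can be quadratically many, by a
construction of Lenz in which the points lie on orthogonal circles (see
\cite{Erd}). Swanepoel \cite{Swa} found the exact maximum for all $d\geq 4$ and
all $n$ large enough in terms of $d$.

\pg{First-order deformations and stresses.}

A {\it stress} of $X$ is a family of real numbers $\omega_{ij}=\omega_{ji}$, one for
each diameter $\{x_i,x_j\}$, such that
$$ \sum_j \omega_{ij}(x_i-x_j)=0 \quad\text{for all } i. $$
Equivalently, the first-order variation of $\sum\omega_{ij}|x_i-x_j|^2$
vanishes for every choice of velocities $\dot x_1,\dots,\dot x_n$. We call $X$
{\it stress-free} if its only stress is $0$. Kalai \cite{Kal} introduced this
condition in the study of Borsuk's problem, as a way to exclude the sets whose
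diameters are due to coincidences. It also plays a role in the recent work of Dam\'asdi
\cite{Dam} on diameter graphs and Reuleaux polyhedra.

A stress-free set of $n\geq d+1$ points has at most
$$ \mu(n,d):=dn-\frac{d(d+1)}2 $$
diameters. Indeed, the differentials of the squared lengths of the edges are independent.
They remain so after a small perturbation which makes the points affinely span
$\R^d$, and they vanish on the restrictions of the Killing fields. If $X$ spans
$\R^d$ and the bound is attained, then $X$ is {\it infinitesimally rigid}: each
first-order deformation preserving the lengths of the diameters comes from a
Killing field.

Let $E(n,d)$ be the largest number of diameters of a stress-free set of $n$
points in $\R^d$. After recalling the bound $E(n,4)\leq 4n-10$, Dam\'asdi asks
for the value of $E(n,d)$ \cite[Question 11.4]{Dam}. For $n\leq d+1$ the answer
is given by the regular simplex.

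\pg{The answer for large sets.}

In dimensions $2$ and $3$, the results recalled above show that
$\mu(n,d)-E(n,d)$ grows linearly with $n$. This does not happen in any higher
dimension.

\begin{thmA}
For each $d\geq 4$ there exists $n_0(d)$ such that, for all $n\geq n_0(d)$,
$$ E(n,d)=dn-\frac{d(d+1)}2~. $$
\end{thmA}

The sets that we construct span $\R^d$. Since infinitesimal rigidity implies
local rigidity \cite{AR}, we obtain the following consequence.

\begin{cor}
For $d\geq 4$ and $n\geq n_0(d)$, there is an infinitesimally rigid set $X$ of
$n$ points in $\R^d$. Every set close enough to $X$ and with the same diameter
graph is similar to $X$.
\end{cor}

\pg{Sets of any size.}

Theorem A does not hold for all $n\geq d+2$, but the error is never more than
$2$.

\begin{thmB}
Let $d\geq 4$ and $n\geq d+2$. Then
$$ E(n,d)\geq
\begin{cases}
\mu(n,d)-1 & \text{if $n-d$ is even,}\\
\mu(n,d)-2 & \text{if $n-d$ is odd.}
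\end{cases} $$
Equality holds for $n=d+2$ and for $n=d+3$.
\end{thmB}

The proof of Theorem A gives no explicit value for $n_0(d)$. For $d+4\leq
n<n_0(d)$, we only determine $E(n,d)$ up to the error allowed by Theorem B.

\pg{A polygon as a protractor.}

The examples used for Theorem B are very unbalanced Lenz configurations. In
$\R^4$, one circle carries a regular polygon with an odd number $m$ of
vertices, as in the extremal sets of \cite{Swa}, and the other carries three
points. Higher dimensions are reached by coning, a classical operation on
frameworks (see \cite{Whi}). Those examples are described in section 2, and
the equality cases of Theorem B are proved in section 3.

Those sets have one degree of freedom left, because the middle one of the
three points can slide on its circle. Removing it is the main difficulty. Each
new point of $\R^4$ brings $4$ more degrees of freedom, and it has to stay within
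distance $1$ of all the others.

The first point of the proof is that a point at distance $1$ from two
consecutive vertices of the polygon has an angular coordinate which is an odd
multiple of $\pi/m$. When $m$ is large, those angles are almost dense. So we
replace the polygon by the whole circle, and consider points of contact whose
angular coordinates are smooth functions of the configuration. If those angles
are local coordinates, a small deformation rounds all of them to odd multiples
of $\pi/m$, and the polygon then holds them fixed.

The second point is to find a configuration which is determined by such angles
at first order. This is done in sections 4 and 5, with $18$ auxiliary points. It
comes down to the fact that a linear vector field which is tangent to a certain
quadric of revolution at $8$ generic points is an infinitesimal rotation.
Theorem A is proved in section 6.

\pg{Notations.}

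We set $e(\theta):=(\cos\theta,\sin\theta)$. The unit sphere of $\R^3$ is
$S^2$, and $N:=(0,0,1)$. A quantity is {\it stationary} under a first-order
deformation if its first-order variation is zero. The dimension $d\geq 4$ is
fixed, and $c:=d-4$.

\section{Two orthogonal circles}

\pg{A four-dimensional model.}

If $c=0$, we set $C:=\emptyset$ and $\Sigma:=\R^4$. If $c>0$, we write
$\R^d=\R^5\times\R^{c-1}$, and we let $C$ be the set of the $c$ vertices of a
regular simplex with unit edges, centered at $0$ in $\R^{c-1}$. Its
squared circumradius is $(c-1)/(2c)$. We then call $\Sigma$ the sphere of center
$0$ and of squared radius $(c+1)/(2c)$ in $\R^5$.

In both cases $\Sigma$ has dimension $4$. Each $x\in\Sigma$ is at distance $1$
from all the points of $C$, and the vectors joining $x$ to those points are
linearly independent.

We will use coordinates on $\Sigma$ which depend on a parameter
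$r\in(0,1/\sqrt2)$. Set
$$ \alpha:=1-2r^2~,\qquad \gamma:=\frac{\alpha}{1+c\alpha}~,\qquad
R:=\sqrt{\frac{1+\gamma}{2}}~, $$
so that $0<\gamma\leq\alpha<1$. For $x=(u,v,s)$ and $x'=(u',v',s')$ in
$\R^2\times\R^2\times\R$, let
$$ [x,x']:=2\,u\cdot u'+2\,v\cdot v'+\alpha ss'-\gamma(1-s)(1-s')~. $$

\begin{lemma}\label{lm:model}
There is a diffeomorphism between $\Sigma$ and the quadric $\{[x,x]=1\}$,
depending smoothly on $r$, under which the distance in $\R^d$ is given by
$$ |x-x'|^2=1-[x,x']~. $$
\end{lemma}

\begin{proof}
For two points of the quadric,
$$ 1-[x,x']=\frac{[x,x]+[x',x']}2-[x,x']
=|u-u'|^2+|v-v'|^2+\frac{\alpha-\gamma}{2}(s-s')^2~. $$
If $c=0$, then $\gamma=\alpha$ and $[x,x]=2|u|^2+2|v|^2+\alpha(2s-1)$, so we
can use the map $(u,v,s)\mapsto(u,v)$. If $c>0$, let
$$ \lambda(s):=\sqrt{\frac{\alpha-\gamma}2}\left(s+\frac{\gamma}{\alpha-\gamma}\right). $$
Since $\alpha\gamma/(\alpha-\gamma)=1/c$, we have
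$[x,x]=2|u|^2+2|v|^2+2\lambda(s)^2-1/c$, and we can use the map
$(u,v,s)\mapsto(u,v,\lambda(s))$.
\end{proof}

From now on we identify $\Sigma$ with this quadric. Two points of $\Sigma$ are
at distance $1$ when their bracket is $0$, and at distance less than $1$ when
it is positive.

\pg{The basic configuration.}

Consider the two circles of $\Sigma$ given by
$$ a(\theta):=(re(\theta),0,1)~,\qquad b(\phi):=(0,Re(\phi),0)~. $$
Their radii are $r$ and $R$, and $[a(\theta),b(\phi)]=0$ for all $\theta$ and
$\phi$. Since $R>1/\sqrt2$, there is a unique $\beta\in(0,\pi/2)$ such that
$|b(0)-b(\beta)|=1$.

Let $m\geq 3$ be odd, and suppose that
$$ r=r_m:=\frac{1}{2\cos(\pi/2m)}~. $$
The regular polygon $A_m:=\{a(2\pi j/m): 0\leq j<m\}$ then has diameter $1$,
and its diameters form one cycle of length $m$. We also note that
\begin{equation}\label{eq:alpha}
\alpha=2r^2\cos(\pi/m)~.
\end{equation}
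For $t\in(0,\beta)$, we set
$$ B(t):=\{b(0),b(t),b(\beta)\}~,\qquad X_m(t):=A_m\cup B(t)\cup C~. $$

\begin{prop}\label{pr:seed}
$X_m(t)$ has $n=m+d-1$ points, has diameter $1$, and affinely spans $\R^d$. It is
stress-free and has $\mu(n,d)-1$ diameters.
\end{prop}

\begin{proof}
The diameters are the $m$ edges of the cycle, the $m(d-1)$ pairs between $A_m$
and $B(t)\cup C$, and all the pairs in $B(t)\cup C$ except two. Their number is
$dm+\binom{d-1}2-2=\mu(n,d)-1$.

The set $B(t)\cup C$ is affinely independent. This is clear if $c=0$. If $c>0$,
it follows from the linear independence of the three points of $B(t)$ in
$\R^5$, which holds because $\lambda(0)\neq 0$. So the affine span of $B(t)\cup
C$ is the codimension $2$ subspace $\{u=0\}$ of $\R^d$. It contains no point of
$A_m$, and $X_m(t)$ spans $\R^d$.

Let $\omega$ be a stress. Move one vertex of $A_m$ along its circle. The only
diameters whose lengths vary are the two edges of the cycle at this vertex, and
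their variations are opposite and non-zero. So $\omega$ is constant on the
cycle. Now vary $r$, keeping $t$ and the angles $2\pi j/m$ fixed, and letting
$\beta$ follow $r$. The edges of the cycle all get longer at the same non-zero rate,
and the other diameters keep length $1$. So $\omega$ vanishes on the cycle.

At each point of $A_m$, the $d-1$ remaining edges have independent directions,
so $\omega$ vanishes on them. What is left is a stress on an affinely
independent set, and it is zero.
\end{proof}

This proves the inequality in Theorem B when $n-d$ is even. When $n-d$ is odd,
take $m=n-d+2\geq 5$ and remove one vertex of $A_m$ from $X_m(t)$. The set
remains stress-free, it loses $d+1$ diameters, and $\mu$ decreases by $d$. This
gives the second inequality.

\pg{Adding points.}

The next lemma states what has to be added to $X_m(t)$ to prove Theorem A.

\begin{lemma}\label{lm:add}
Let $W\subset\Sigma$ be a finite set, disjoint from $X_m(t)$, such that
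$X:=X_m(t)\cup W$ has diameter $1$. Let $F$ be the set of diameters of $X$ which
have both endpoints in $\Sigma$ and at least one in $W$. Suppose that:
\begin{itemize}
\item $|F|=4|W|+1$.
\item The only first-order variation of $t$ and of the points of $W$ in
$\Sigma$ for which the lengths of the elements of $F$ are stationary is zero.
\end{itemize}
Then $X$ is stress-free and has $\mu(|X|,d)$ diameters.
\end{lemma}

\begin{proof}
$X$ has $|F|+c|W|=d|W|+1$ more diameters than $X_m(t)$, which gives the count.
The variations considered form a space of dimension $|F|$, so they realize all
the possible variations of the lengths in $F$. They preserve the lengths of all
the other diameters. So a stress of $X$ vanishes on $F$. The equilibrium at the
points of $W$ then shows that it vanishes on the edges between $W$ and $C$. It
is therefore a stress of $X_m(t)$, and it is zero by Proposition \ref{pr:seed}.
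\end{proof}

\section{Sets with few points}

We have $\mu(d+2,d)=\binom{d+2}2-1$ and $\mu(d+3,d)=\binom{d+3}2-3$. So the
equality cases of Theorem B follow from an elementary statement in which
stresses play no role.

\begin{prop}
Among $d+2$ points of $\R^d$, at least $2$ pairs are not diameters. Among $d+3$
points, at least $5$ pairs are not diameters.
\end{prop}

\begin{proof}
Let $\{x_1,\dots,x_n\}$ have diameter $1$, and let $H$ be the complement of its
diameter graph. The matrix $M$ defined by $M_{ij}=1-|x_i-x_j|^2$ has diagonal
entries equal to $1$. Its other entries are in $(0,1)$ on the edges of $H$, and
are $0$ elsewhere. On the hyperplane $\Pi=\{\sum\lambda_i=0\}$ of $\R^n$,
$$ \lambda^TM\lambda=2\left|\sum\lambda_ix_i\right|^2~. $$
So $M$ has at most one negative eigenvalue. Its quadratic form vanishes on the
space $D\subset\Pi$ of affine dependencies, so $M$ has at least $\dim D\geq
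n-d-1$ non-positive eigenvalues.

If all the degrees of $H$ are at most $1$, then $M$ is positive definite. So,
when $n=d+2$, $H$ contains two adjacent edges. This proves the first statement.

Suppose now that $n=d+3$ and that $H$ has at most $4$ edges. By the previous
case, $H$ still contains two adjacent edges after any one vertex is removed. It
follows that $H$ has exactly $4$ edges and no vertex of degree $3$ or more. An
inspection of the unions of paths and cycles with $4$ edges leaves two
possibilities, up to isolated vertices.

\medskip
\noindent{\bf 1st case: $H$ is a cycle of length $4$.} The eigenvalues of $M$
other than $1$ are among $1\pm\sigma_1$ and $1\pm\sigma_2$, where $\sigma_1,\sigma_2$
are the singular values of a $2\times2$ matrix with entries in $(0,1)$. The
determinant of this matrix shows that $\sigma_1\sigma_2<1$. So $M$ has at most
one non-positive eigenvalue, a contradiction.

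\medskip
\noindent{\bf 2nd case: $H$ consists of two disjoint paths with $2$ edges.} A
path with entries $p,q$ gives a block with eigenvalues $1$ and
$1\pm\sqrt{p^2+q^2}$. Each of the two blocks must have a non-positive
eigenvalue, and at most one has a negative eigenvalue. So $p^2+q^2=1$ for one
of them. The vector $(p,-1,q)$, extended by zeros, is then in $\ker M$ and not in
$\Pi$. Since $M$ is positive semi-definite on $\Pi$, it is positive
semi-definite on $\R^n$. Thus $D\subset\Pi\cap\ker M$, which has dimension at
most $1$. This is again a contradiction.
\end{proof}

\section{Contacts with the polygon}

\pg{A sphere for each angle.}

For $\eta=(\eta',h)\in\R^2\times\R$ and $\theta\in\R$, we set
$$ s(\eta):=\frac{h-\gamma}{1-\gamma}~,\qquad
y(\eta,\theta):=\left(-r\,s(\eta)\,e(\theta),\
\frac{\eta'}{\sqrt{2(1-\gamma)}},\ s(\eta)\right). $$
For fixed $\theta$, this is an affine parametrization of the $3$-space
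$\{u=-rs\,e(\theta)\}$. Since $2r^2+\alpha=1$ and
$s^2-\gamma(1-s)^2=(h^2-\gamma)/(1-\gamma)$, we have
\begin{equation}\label{eq:sphere}
[y(\eta,\theta),y(\eta,\theta)]-1=\frac{|\eta|^2-1}{1-\gamma}~.
\end{equation}
So $y(\eta,\theta)\in\Sigma$ if and only if $\eta\in S^2$. The second circle is
contained in all those spheres:
$$ b(\phi)=y(p(\phi),\theta)~,\qquad\text{where }
p(\phi):=\left(\sqrt{1-\gamma^2}\,e(\phi),\gamma\right). $$

\begin{lemma}\label{lm:contact}
Suppose that $r=r_m$, that $\theta$ is an odd multiple of $\pi/m$, and that
$\eta\in S^2$ satisfies $s(\eta)>0$. Then $y(\eta,\theta)$ is at distance $1$
from the two points $a(\theta\pm\pi/m)$, and at distance less than $1$ from the
other points of $A_m$. A first-order displacement of $y(\eta,\theta)$ in
$\Sigma$ which preserves those two distances comes from a displacement of
$\eta$ in $S^2$, with $\theta$ fixed.
\end{lemma}

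\begin{proof}
By (\ref{eq:alpha}),
$$ [y(\eta,\theta),a(\theta')]=2r^2s(\eta)\big(\cos(\pi/m)-\cos(\theta-\theta')\big)~, $$
which gives the first statement. For any $x=(u,v,s)$,
$$ [x,a(\theta\pm\pi/m)]=2r\cos(\pi/m)\big(u\cdot e(\theta)+rs\big)
\pm 2r\sin(\pi/m)\,u\cdot e(\theta+\pi/2)~. $$
So the displacement is parallel to $\{u=-rs\,e(\theta)\}$, and the second
statement follows from (\ref{eq:sphere}).
\end{proof}

In the rest of this section and in section 5, we consider the limit value
$r=1/2$ of $r_m$. Then $\alpha=1/2$, and
\begin{equation}\label{eq:limit}
[y(\eta,\theta),a(\theta')]=\frac{s(\eta)}2\big(1-\cos(\theta-\theta')\big)~.
\end{equation}

\pg{Eight points on the sphere.}

Given a linear map $T:\R^3\to\R^3$, define a function on $S^2$ by
$$ P_T(\eta):=(N-\gamma\eta)\cdot T\eta~. $$
We say that $(\eta_1,\dots,\eta_8)\in(S^2)^8$ is {\it generic} if the only maps
$T$ such that $P_T(\eta_1)=\dots=P_T(\eta_8)=0$ are the multiples of
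$\eta\mapsto N\times\eta$.

\begin{lemma}\label{lm:generic}
The generic $8$-tuples are dense in $(S^2)^8$.
\end{lemma}

\begin{proof}
Separating the even and odd parts shows that $P_T$ vanishes on $S^2$ if and
only if $T$ is skew-symmetric and its image is orthogonal to $N$. Those maps
are the multiples of $\eta\mapsto N\times\eta$. So the functions $P_T$ form a
space of dimension $8$. If $P_1,\dots,P_8$ is a basis of this space, then
$\det(P_l(\eta_k))$ is a non-zero analytic function on the connected manifold
$(S^2)^8$. The tuples at which it does not vanish are generic.
\end{proof}

\pg{A chain of axial points.}

Let $Z:=\Sigma\cap\{u=0\}$, which is a plane or a $2$-sphere. For $z\in Z$, the
bracket $[z,y(\eta,\theta)]$ does not depend on $\theta$. We fix
$t_0:=\beta/2$, and set
$$ \eta_0:=p(0)~,\qquad \eta_9:=p(t_0)~,\qquad
\xi_0:=\left(e(t_0/2),\,-\frac{\sqrt{1-\gamma^2}}{\gamma}\cos(t_0/2)\right)\in\R^3~. $$
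Then $\xi_0\cdot N<0$, and
\begin{equation}\label{eq:xi0}
\xi_0\cdot p(\phi)=\sqrt{1-\gamma^2}\,\big(\cos(\phi-t_0/2)-\cos(t_0/2)\big)~.
\end{equation}

\begin{lemma}\label{lm:chain}
There are distinct points $\eta_1,\dots,\eta_8\in S^2$, and distinct points
$z_0,\dots,z_8\in Z$ with last coordinate $s>1$, such that, for all $\theta$
and $\theta'$:
\begin{enumerate}
\item For $0\leq k\leq 8$ and $0\leq l\leq 9$, $[z_k,y(\eta_l,\theta)]$ is zero
if $l\in\{k,k+1\}$, and is positive otherwise.
\item All the brackets $[z_k,z_l]$, $[z_k,a(\theta)]$ and $[z_k,b(\beta)]$ are
positive. For $1\leq k\leq 8$ and $0\leq l\leq 9$, the numbers
$[y(\eta_k,\theta),y(\eta_l,\theta')]$, $[y(\eta_k,\theta),b(\beta)]$ and
$\xi_0\cdot\eta_k$ are positive.
\item For $0\leq k\leq 8$, the functions $[\,\cdot\,,y(\eta_k,\theta)]$ and
$[\,\cdot\,,y(\eta_{k+1},\theta)]$ on $Z$ have independent differentials at
$z_k$.
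\item For $1\leq k\leq 8$, the functions $[z_{k-1},y(\,\cdot\,,\theta)]$ and
$[z_k,y(\,\cdot\,,\theta)]$ on $S^2$ have independent differentials at
$\eta_k$.
\item $(\eta_1,\dots,\eta_8)$ is generic, and $0<s(\eta_k)<1$ for $1\leq k\leq
8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta:=t_0/18$. We first obtain properties 1 to 4 with
$\eta_k=p(2k\delta)$, so that $y(\eta_k,\theta)=b(2k\delta)$. The second part
of property 2 then follows from the definition of $\beta$ and from
(\ref{eq:xi0}).

Let $\phi_k:=(2k+1)\delta$, and consider the half-line
$$ q\mapsto\big(0,\,-q\,e(\phi_k),\,1+\sigma\big)~,\qquad
\sigma:=\frac{2qR\cos\delta}{\gamma}~,\qquad q\geq 0~. $$
On this half-line,
\begin{equation}\label{eq:ray}
[x,x]=\alpha+2\alpha\sigma+(\alpha-\gamma)\sigma^2+2q^2~.
\end{equation}
This increases from $\alpha<1$ to infinity, with positive derivative. So the
half-line crosses $Z$ transversally at one point $z_k$. The corresponding value
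of $q$ is positive and independent of $k$, and $2q^2<1$. We have
\begin{align*}
[z_k,b(\phi)]&=2qR\big(\cos\delta-\cos(\phi-\phi_k)\big)~,\\
[z_k,a(\theta)]&=\alpha(1+\sigma)~,\\
[z_k,z_l]&=1-2q^2\big(1-\cos(\phi_k-\phi_l)\big)~.
\end{align*}
Since $\beta<\pi/2$, this gives property 1 and the rest of property 2.

In the $3$-space $\{u=0\}$, the two functions of property 3 are affine and
independent. Their common zero set is the line containing our half-line. It
is transverse to $Z$ by (\ref{eq:ray}), so property 3 holds.

For property 4, use as coordinates on $S^2$ the number $s$ and the polar angle
$\phi$. The $v$-coordinate of $y(\eta,\theta)$ is $g(s)e(\phi)$, where
$2g(s)^2=1-s^2+\gamma(1-s)^2$, so that $g'(0)<0$. Then
$$ [z_k,y(\eta,\theta)]=-2q\,g(s)\cos(\phi-\phi_k)+\alpha(1+\sigma)s+\gamma\sigma(1-s)~. $$
At the point $s=0$, $\phi=2k\delta$, the two functions associated with $z_{k-1}$
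and $z_k$ both have positive derivative with respect to $s$. Their derivatives
with respect to $\phi$ are non-zero and opposite. This proves property 4.

Now move $\eta_1,\dots,\eta_8$ slightly. By property 3 and the implicit
function theorem, the $z_k$ can be moved in $Z$ so that the equalities in
property 1 remain true. All the other conditions in properties 1 to 4 are open,
since $\theta$ and $\theta'$ range over a circle. By Lemma \ref{lm:generic}, we
can choose the perturbation so that property 5 holds.
\end{proof}

We fix those points from now on.

\section{Angles as coordinates}

\pg{A first-order computation.}

By (\ref{eq:xi0}), $\xi_0$ is orthogonal to $p(0)$ and to $p(t_0)$. Choose
$\xi_1$ and $\xi_2$ close to $\xi_0$, with
$$ \xi_1\cdot p(0)=0~,\quad \xi_1\cdot p(t_0)<0~,\qquad
\xi_2\cdot p(0)<0~,\quad \xi_2\cdot p(t_0)=0~. $$
Then $(\xi_0,\xi_1,\xi_2)$ is a basis of $\R^3$. If $\xi_1$ and $\xi_2$ are
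close enough to $\xi_0$, then, for $0\leq j\leq 2$ and $1\leq k\leq 8$,
\begin{equation}\label{eq:signs}
\xi_j\cdot\eta_k>0~,\qquad \xi_j\cdot N<0~,\qquad \xi_j\cdot p(\beta)<0~.
\end{equation}

\begin{lemma}\label{lm:key}
Consider a first-order variation of $t$ at $t_0$, of $\xi_0,\xi_1,\xi_2$ in
$\R^3$, and of $\eta_1,\dots,\eta_8$ in $S^2$. Suppose that the $24$ numbers
$\xi_j\cdot\eta_k/s(\eta_k)$ are stationary, as well as
$$ \xi_0\cdot p(0)~,\quad \xi_1\cdot p(0)~,\quad
\xi_0\cdot p(t)~,\quad \xi_2\cdot p(t)~. $$
Then the variation is zero.
\end{lemma}

\begin{proof}
Let $T$ be the linear map such that $\xi_j\cdot Tw=-\dot\xi_j\cdot w$ for all
$j$ and all $w\in\R^3$. Set $w_k:=\eta_k/(N\cdot\eta_k-\gamma)$. The numbers
$\xi_j\cdot w_k$ are stationary, so $\dot w_k=Tw_k$. The points $w_k$ remain on
the surface
$$ N\cdot w-\gamma|w|=1~, $$
whose normal at $w_k$ is $N-\gamma\eta_k$. So $P_T(\eta_k)=0$ for $1\leq k\leq
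8$, and $T$ is a multiple of $w\mapsto N\times w$.

The vector $Tp(0)$ is orthogonal to $\xi_0$ and $\xi_1$, so it is parallel to
$p(0)$. But $N\times p(0)$ is non-zero and orthogonal to $p(0)$. So $T=0$, and
all the $\dot\xi_j$ and $\dot\eta_k$ vanish. Finally $\dot t\,p'(t_0)$ is
orthogonal to $\xi_0$ and $\xi_2$, so it is parallel to $p(t_0)$, and $\dot
t=0$.
\end{proof}

\pg{Points near the first circle.}

We now show how the ratios in Lemma \ref{lm:key} can be read from angles. Given a
small vector $\xi\in\R^3$, define $v\in\R^2$ and $\sigma\in\R$ by
$$ \xi=-\left(\sqrt{\frac2{1-\gamma}}\;v,\ \sigma\right). $$
For $\psi\in\R$, let
$$ x(\psi,\xi):=\big(\rho(\xi)e(\psi),\,v,\,1+\sigma\big)~, $$
where $\rho(\xi)>0$ is determined by the condition that this point is in
$\Sigma$:
$$ 2\rho^2+2|v|^2+\frac{(1+\sigma)^2}2-\gamma\sigma^2=1~. $$
Then $(\psi,\xi)$ are local coordinates on $\Sigma$ near the first circle, and
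$x(\psi,0)=a(\psi)$. Moreover $\rho(\xi)=(1-\sigma)/2-f(\xi)$, where $f$ is
analytic and $f(\xi)=O(|\xi|^2)$. Substituting in the definition of the bracket
gives
\begin{equation}\label{eq:probe}
[y(\eta,\theta),x(\psi,\xi)]
=s(\eta)\rho(\xi)\big(1-\cos(\theta-\psi)\big)-\xi\cdot\eta+s(\eta)f(\xi)~.
\end{equation}
In particular,
\begin{equation}\label{eq:hub}
[b(\phi),x(\psi,\xi)]=-\xi\cdot p(\phi)~.
\end{equation}
We also have
\begin{equation}\label{eq:inside}
[a(\theta),x(\psi,\xi)]=\rho(\xi)\cos(\theta-\psi)+\frac{1+\sigma}2
\geq-\xi\cdot N+f(\xi)~.
\end{equation}

\pg{The limit configuration.}

We write the points of the $73$-dimensional manifold $\R\times\Sigma^{18}$ as
$$ \bx=\big(t,\ (z_k)_{0\leq k\leq8},\ (x_{ij})_{0\leq i,j\leq2}\big)~. $$
Here the $z_k$ are variable, and are allowed to leave $Z$. We call $G$ the
family of the following $14$ functions of $\bx$:
\begin{gather*}
[z_0,b(0)]~,\qquad [z_8,b(t)]~,\\
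[x_{i0},b(0)]~,\quad [x_{i1},b(0)]~,\quad [x_{i0},b(t)]~,\quad [x_{i2},b(t)]
\qquad (0\leq i\leq 2)~.
\end{gather*}
Let $L$ be the set of the symbols $\ell=(i,j,k,\pm)$, with $0\leq i,j\leq 2$ and
$1\leq k\leq 8$. To each of them we associate a system of three equations in
the unknown $(\eta,\theta)\in S^2\times\R$:
\begin{equation}\tag{$S_\ell$}
[y(\eta,\theta),z_{k-1}]=[y(\eta,\theta),z_k]=[y(\eta,\theta),x_{ij}]=0~.
\end{equation}
The sign will distinguish two solutions. A solution is {\it non-degenerate} if
the Jacobian of the system with respect to $(\eta,\theta)$ is invertible there.
It then extends to a smooth function of $\bx$.

\begin{prop}\label{pr:limit}
There is a point $\bx^*$, at which $t=t_0$ and the $z_k$ are given by Lemma
\ref{lm:chain}, and there is for each $\ell=(i,j,k,\pm)\in L$ a non-degenerate solution
$(\eta_k,\theta_\ell)$ of $(S_\ell)$ at $\bx^*$, with the following properties.
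Set $y_\ell:=y(\eta_k,\theta_\ell)$ and $y_*:=y(\eta_1,\pi)$.
\begin{enumerate}
\item The points of $B(t_0)$ and the points $z_k$, $x_{ij}$, $y_\ell$, $y_*$
are distinct and form a set of diameter $1$. Its diameters are
$\{b(0),b(\beta)\}$, the $14$ pairs which appear in $G$, the $3$ pairs which
appear in each $(S_\ell)$, and $\{y_*,z_0\}$, $\{y_*,z_1\}$.
\item The $z_k$ and the $x_{ij}$ are at distance less than $1$ from all the
points $a(\theta)$.
\item Let $\Theta_\ell(\bx)$ be the angle of the solution of $(S_\ell)$ which
extends $(\eta_k,\theta_\ell)$. The differentials at $\bx^*$ of the functions
of $G$ are independent. Together with the $d\Theta_\ell$, they span the
cotangent space of $\R\times\Sigma^{18}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta_i:=i\pi/4$ for $0\leq i\leq2$. For small $\epsilon>0$, we write
$$ x_{ij}=x(\theta_i+\epsilon\psi_{ij},\ \epsilon^2\xi_{ij})~, $$
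and use $t$, the $z_k$, the $\psi_{ij}$ and the $\xi_{ij}$ as variables. In those
variables, $\bx^*$ is defined by $\xi_{ij}=\xi_j$ and $\psi_{ij}=jK$, where $K$
is a constant such that
\begin{equation}\label{eq:K}
K>4\max_{j,k}\sqrt{\xi_j\cdot\eta_k/s(\eta_k)}~.
\end{equation}
We will show that all the statements hold when $\epsilon$ is small enough.

\medskip
\noindent{\bf The solutions.} Write $\theta=\theta_i+\epsilon\tau$ in
$(S_\ell)$, and divide the third equation by $\epsilon^2$. By (\ref{eq:probe}),
the resulting system in $(\eta,\tau)$ extends smoothly to $\epsilon=0$, where
it becomes
\begin{equation}\label{eq:eps0}
[y(\eta,\theta_i),z_{k-1}]=[y(\eta,\theta_i),z_k]=0~,\qquad
\frac{s(\eta)}4(\tau-\psi_{ij})^2-\xi_{ij}\cdot\eta=0~.
\end{equation}
By property 4 of Lemma \ref{lm:chain}, the first two equations determine a point
$\eta_{ik}$ near $\eta_k$, as a smooth function of $z_{k-1}$ and $z_k$. By
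(\ref{eq:signs}), the third equation then has two simple roots
\begin{equation}\label{eq:tau}
\tau_\ell=\psi_{ij}\pm2\sqrt{\xi_{ij}\cdot\eta_{ik}/s(\eta_{ik})}~.
\end{equation}
Those solutions are non-degenerate, so they extend to non-degenerate solutions
which depend smoothly on $\epsilon$ and on the other variables. For $\epsilon>0$ we
have $\Theta_\ell=\theta_i+\epsilon\tau_\ell$. At $\bx^*$ the $z_k$ are in $Z$,
so that the first component of the solution is $\eta_k$ for all small
$\epsilon$.

\medskip
\noindent{\bf The differentials.} By (\ref{eq:hub}), the functions of $G$ which
involve the $x_{ij}$ are equal to $-\epsilon^2$ times
\begin{equation}\label{eq:G}
\xi_{i0}\cdot p(0)~,\quad \xi_{i1}\cdot p(0)~,\quad
\xi_{i0}\cdot p(t)~,\quad \xi_{i2}\cdot p(t)~.
\end{equation}
With property 3 of Lemma \ref{lm:chain}, this shows that the $14$ differentials
are independent.

To prove that they span the cotangent space together with the $d\Theta_\ell$, we can use the
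functions (\ref{eq:G}) and the $\tau_\ell$ instead. Spanning is an open
condition, so it is enough to consider $\epsilon=0$. Take a first-order
variation for which $[z_0,b(0)]$, $[z_8,b(t)]$, and the functions
(\ref{eq:tau}) and (\ref{eq:G}) are stationary. Since both signs occur in
(\ref{eq:tau}), all the $\dot\psi_{ij}$ vanish, and the ratios
$\xi_{ij}\cdot\eta_{ik}/s(\eta_{ik})$ are stationary. Lemma \ref{lm:key},
applied for each $i$, shows that $\dot t$, the $\dot\xi_{ij}$ and the
$\dot\eta_{ik}$ vanish.

It remains to consider $\dot z_k=(\dot u,\dot v,\dot s)$. For
$l\in\{k,k+1\}$ and for each $i$, the function $[\,\cdot\,,y(\eta_l,\theta_i)]$
has zero derivative along $\dot z_k$. For $1\leq l\leq 8$ this follows from
(\ref{eq:eps0}) and from $\dot\eta_{il}=0$. For $l=0$ and $l=9$ it follows from the
first two functions of $G$ and from $\dot t=0$. This derivative is the sum of
$-s(\eta_l)\,e(\theta_i)\cdot\dot u$ and of a term which does not depend on
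$i$. For at least one of the two values of $l$ we have $s(\eta_l)>0$, and the three
points $e(\theta_i)$ are not collinear. So $\dot u=0$, which means that $\dot
z_k$ is tangent to $Z$. By property 3 of Lemma \ref{lm:chain}, $\dot z_k=0$.
This proves point 3.

\medskip
\noindent{\bf The distances.} Point 2 follows from Lemma \ref{lm:chain} for the
$z_k$. For the $x_{ij}$, it follows from (\ref{eq:inside}) and
(\ref{eq:signs}), since the brackets are at least $-\epsilon^2\xi_j\cdot
N+O(\epsilon^4)$.

In point 1, the pairs which contain none of the $x_{ij}$ are covered by Lemma
\ref{lm:chain} and by the definition of $\beta$. The pairs formed by $x_{ij}$ and a point of $B(t_0)$ are
covered by (\ref{eq:hub}) and by the choice of the $\xi_j$. As $\epsilon\to0$,
$x_{ij}$ tends to $a(\theta_i)$. So its brackets with the $z_k$ and the
$x_{i'j'}$ have positive limits. By (\ref{eq:limit}), so do its brackets with
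$y_*$ and with the $y_\ell$ whose first index is not $i$. Finally, if
$\ell=(i,j',k,\pm)$ with $j'\neq j$, then
$$ \lim_{\epsilon\to0}\epsilon^{-2}[y_\ell,x_{ij}]
=\frac{s(\eta_k)}4\left((j'-j)K\pm2\sqrt{\frac{\xi_{j'}\cdot\eta_k}{s(\eta_k)}}\right)^2
-\xi_j\cdot\eta_k~, $$
which is positive by (\ref{eq:K}).

To see that the points are distinct, note that the coordinate $s$ is $0$ on
$B(t_0)$, is in $(0,1)$ at the $y_\ell$ and at $y_*$, and is larger than $1$ at
the $z_k$ and the $x_{ij}$. The $x_{ij}$ are not in $Z$, and they have distinct
angles. Among the $y_\ell$ and $y_*$, those which correspond to the same
$\eta_k$ have distinct angles, again by (\ref{eq:K}).
\end{proof}

\section{From the circle to the polygon}

\pg{Proof of Theorem A.}

By point 3 of Proposition \ref{pr:limit}, there is a subset $L_0\subset L$ with
$73-14=59$ elements such that
$$ \Phi:=\big(G,(\Theta_\ell)_{\ell\in L_0}\big) $$
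has invertible differential at $\bx^*$. We discard the other points $y_\ell$.

Now let $r$ vary near $1/2$. The maps $a$, $b$ and $y$, with values in the fixed
manifold $\Sigma$, depend smoothly on $r$. So do the non-degenerate solutions
of the systems $(S_\ell)$. We thus obtain a smooth family of maps $\Phi_r$,
defined near $\bx^*$, with $\Phi_{1/2}=\Phi$.

For odd $m$ and $\ell\in L_0$, let $\theta_\ell^m$ be an odd multiple of
$\pi/m$ such that $|\theta_\ell^m-\theta_\ell|\leq\pi/m$. Since $r_m\to1/2$, the
implicit function theorem gives, for all large odd $m$, a point $\bx^m$ such
that
$$ \Phi_{r_m}(\bx^m)=\big(0,(\theta^m_\ell)_{\ell\in L_0}\big)~, $$
and $\bx^m\to\bx^*$. We take $r=r_m$. Let $t$ be the first coordinate of
$\bx^m$. Let $W$ be the set formed by its $18$ points $z_k$, $x_{ij}$, and by
the $59$ points $y(\eta,\theta^m_\ell)$ given by the solutions of $(S_\ell)$,
$\ell\in L_0$.

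For large $m$, the strict inequalities in points 1 and 2 of Proposition
\ref{pr:limit} still hold, and the points remain distinct. By Lemma
\ref{lm:contact}, each of the $59$ last points is at distance $1$ from two
vertices of $A_m$, and is closer to all the others. So $X:=X_m(t)\cup W$ has
diameter $1$. With the notations of Lemma \ref{lm:add},
$$ |W|=77~,\qquad |F|=14+5\cdot59=309=4|W|+1~. $$

Consider a first-order variation of $t$ and of $W$ for which the lengths in $F$
are stationary. The functions of $G$ are stationary. By Lemma
\ref{lm:contact}, the $59$ last points move with fixed angles. They also remain
solutions of the $(S_\ell)$ at first order, so the $\Theta_\ell$, $\ell\in
L_0$, are stationary. For large $m$, the differential of $\Phi_{r_m}$ at $\bx^m$ is invertible,
so the variation of $\bx$ is zero. Since the solutions are non-degenerate, the
$59$ last points do not move either. By Lemma \ref{lm:add}, $X$ is stress-free
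and has $\mu(n,d)$ diameters, where $n=m+d+76$.

To obtain the other parity of $n$, we add one point to $W$. By property 4 of
Lemma \ref{lm:chain}, for large $m$ there is a point $y(\eta,\pi)$, close to
$y_*$, which is at distance $1$ from $z_0$ and $z_1$. Since $\pi$ is an odd multiple of
$\pi/m$, it is at distance $1$ from two vertices of $A_m$. It is at distance
less than $1$ from all the other points of $X\cap\Sigma$. So it adds $4$
elements to $F$. By Lemma \ref{lm:contact} and the same property 4, it cannot
move when its four neighbors are fixed. Lemma \ref{lm:add} applies again, with
$n=m+d+77$.

Every large integer is of one of those two forms, and Theorem A follows.
\hfill$\square$

\pg{Further questions.}

What is the smallest possible value of $n_0(d)$? By Theorem B it is at least
$d+4$. The construction uses $\gamma>0$, and $\gamma$ tends to $0$ as
$d\to\infty$, so it does not show whether $n_0(d)-d$ can be bounded. One can also ask
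whether the bound $\mu(n,d)$ is attained by arbitrarily large sets in general
position, since most points of our examples lie in one plane.

\end{document}
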